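\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Complete Classification of Manakov Dark Solitons and Their Topological Vector Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase jump of a dark soliton is the line integral of a vector potential generated by point fluxes on a complex plane. In the examples studied so far the fluxes equal $\pm\pi$, and their number $g$ per period has been used as a topological index. We determine this potential for every moving dark soliton of the $N$-component Manakov system, after proving that all its solitons come from reflectionless wells. Every odd multiple of $\pi$ occurs as a flux, and for repulsive interactions the largest one is exactly $(2N-1)\pi$. The fluxes are periodic only for commensurate wells, and their density obeys a sum rule fixed by the number of missing particles. We derive a formula and sharp bounds for $g$, and list all solitons with $g\le10$. The index $g$ jumps under arbitrarily small deformations, whereas slow solitons have a quantized circulation that does not. For scalar media with a meromorphic nonlinearity, the point-flux picture holds if and only if the medium is at most cubic-quintic.
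\end{abstract}
\maketitle

\emph{Introduction}---A dark soliton is a density dip that travels on a uniform background and shifts the phase of that background. It is a basic excitation of defocusing optical media and of Bose-Einstein condensates \cite{Kivshar,BEC}. Its phase jump is at most $\pi$ in a scalar Kerr medium, but can be larger in saturable \cite{Satu} or multicomponent media. Zhao, Qin and Liu \cite{ZQL} traced the jump to a vector potential on the plane of the complexified coordinate. From explicit solutions they observed that the potential is generated by a periodic array of fluxes $\pm\pi$. They classified those solutions by $\chi=-2g$, where $g$ is the number of fluxes per period, and found $g=2,4,6,10$.

This picture has since been applied to rogue waves and to other solitons \cite{RW,Hirota,YQ}. On the basis of examples with up to five components, the phase jump of an $n$-valley soliton was conjectured to lie in $[0,n\pi]$ \cite{MV}. Very recently, fluxes $3\pi$ and $5\pi$ were found at density poles in derivative nonlinear Schr\"odinger equations, while cubic nonlinearities were reported always to give $\pm\pi$ \cite{QYZ}. These works analyze particular solutions, so they leave open which flux patterns and indices are possible.

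A complete answer needs a complete list of solitons. Large families on a background have been built from reflectionless wells \cite{AA,SA}. Guo, Luo and Wei \cite{GLW} recently proved completeness for any number of components, in the attractive case with zero background. Takahashi \cite{Taka} proved an analogous result for Bogoliubov-de Gennes systems.

In this paper, we prove completeness for the Manakov system with arbitrary backgrounds and interaction signs, and then classify the vector potentials of all its moving dark solitons. We show that neither the value $\pi$ of the flux nor the periodicity is general, and we find the exact rules that replace them. We obtain a formula for $g$ and the full list of solitons down to $\chi=-20$. The conjectured bound $n\pi$ turns out to be true if $n$ counts bound states, and false if it counts density valleys. For slow solitons, the number of bound states is itself a quantized circulation of the vector potential.

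\emph{Density equation and topological vector potential}---In the frame of the soliton, each field considered below solves
\begin{equation}
-\psi''+U\psi=E\psi, \label{sch}
\end{equation}
with a real self-induced well $U(x)$. Products of two solutions, and in particular $\rho=|\psi|^2$, span the kernel of
\begin{equation}
L_E=\partial_x^3-4(U-E)\partial_x-2U'. \label{L}
\end{equation}
A dark field behaves as $\sqrt I e^{ikx}$ at $-\infty$, where $U\to0$ and $E=k^2$. Here $|k|$ is the speed of the soliton relative to the background. For a moving soliton we may take $k>0$, by complex conjugation. The phase $\phi$ obeys $\rho\phi'=Ik$, so the phase jump is
\begin{equation}
\Delta\phi=\int_{-\infty}^{\infty}F\,dx,\qquad F=k\,(I/\rho-1). \label{F}
\end{equation}
Following Ref.~\cite{ZQL}, we continue $F$ to $z=x+iy$ and set $\mathbf A=(\operatorname{Re}F,-\operatorname{Im}F)$. A simple pole of $F$ carries the flux $\Omega=2\pi i\operatorname{Res}F$.

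The equation $L_{k^2}\rho=0$ has the first integral
\begin{equation}
\rho'^2-2\rho\rho''+4(U-k^2)\rho^2=-4I^2k^2. \label{first}
\end{equation}
At a complex zero of $\rho$ where $U$ is regular, it gives $\rho'=\pm2iIk$ and hence $\Omega=\pm\pi$. A larger flux is therefore possible only where a zero of the density meets a singularity of the well.

\emph{Topological properties of scalar dark solitons}---We begin with $i\psi_t=-\frac12\psi_{xx}+V(|\psi|^2)\psi$. We assume that $V$ is meromorphic on $\mathbb C$, and real and regular on $[0,\infty)$. Consider a nonconstant dark or anti-dark soliton with $\rho(\pm\infty)=I$ and $0<k<c_s=\sqrt{IV'(I)}$. Since $U=2V(\rho)-2V(I)$, Eq.~(\ref{L}) gives $\rho'''=\Gamma(\rho)\rho'$, with
\begin{equation}
\Gamma(\rho)=8V(\rho)-8V(I)+4\rho V'(\rho)-4k^2. \label{Gam}
\end{equation}
Two integrations yield $\rho'^2=\gamma^2(\rho-I)^2[1+O(\rho-I)]$, where $\gamma^2=\Gamma(I)=4(c_s^2-k^2)$. Separating variables shows that, in each tail, $\rho-I$ is a convergent power series in $e^{-\gamma|x|}$.

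Suppose that $F$, and thus $\rho$, is meromorphic on the whole plane. By the tail expansions, $\rho$ is a meromorphic function of $w=e^{\gamma z}$ that is regular and equal to $I$ at $w=0,\infty$. It is therefore rational in $w$, and it takes every value other than $I$, including $\infty$, at some finite $z$. A pole of $\Gamma$ would then make $\Gamma(\rho)\rho'$ singular at a point where $\rho'''$ is regular. So $\Gamma$ is entire. Near a pole of $\rho$ of order $r$ we have $\Gamma(\rho)=\rho'''/\rho'=O(|\rho|^{2/r})$, so $\Gamma$ is a polynomial of degree at most two. Solving Eq.~(\ref{Gam}) gives $V$ as such a polynomial plus a multiple of $\rho^{-2}$, and regularity at zero removes the last term. This is an argument of the classical Briot-Bouquet type \cite{Hille}.

Conversely, let $V$ be a polynomial of degree at most two. Then $u=1/(\rho-I)$ obeys $u''=\gamma^2u+\mathrm{const}$, which gives the known profile $u=a+b\cosh\gamma(z-x_0)$ \cite{CQ}. The equation $u=-1/I$ has two roots per period. They are simple by Eq.~(\ref{first}), and their fluxes are opposite because $\rho'$ is odd about $x_0$. Hence \emph{$F$ is meromorphic on the plane if and only if the medium is at most cubic-quintic, and then there are exactly two fluxes, $\pm\pi$, in each period $\pi/\sqrt{c_s^2-k^2}$.} In particular, rational and exponential saturable laws have no planar point-flux potential. For them, the index left blank in Ref.~\cite{ZQL} does not exist.

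\emph{Completeness theorem for vector solitons}---We now turn to the Manakov system
\begin{equation}
i\partial_tq_j=-\tfrac12\partial_x^2q_j+\Big(\sum_{l=1}^N\sigma_l|q_l|^2\Big)q_j,\quad \sigma_l=\pm1. \label{man}
\end{equation}
By a soliton we mean a solution that has the form $q_j=\psi_j(x)e^{-i\mu_jt}$, with real $\mu_j$, in some Galilean frame, and whose densities $\rho_j=|\psi_j|^2$ have finite limits at $\pm\infty$. We assume no decay rate, and the two limits may differ. Put $I_j=\rho_j(-\infty)$. Each $\psi_j$ solves Eq.~(\ref{sch}) with a real energy $E_j$ and the common well $U=2\sum_j\sigma_j(\rho_j-I_j)$.

We use the following classical facts \cite{KM,Crum,GGKM,DT}. The exponentially decaying wells with zero reflection coefficient are exactly
\begin{equation}
U=-2(\ln W)'',\qquad W=\Wr(u_1,\dots,u_n). \label{U}
\end{equation}
Here $\Wr$ is the Wronskian, $u_l=\cosh\kappa_l(z-x_l)$ for odd $l$, and $u_l=\sinh\kappa_l(z-x_l)$ for even $l$. The parameters are $0<\kappa_1<\dots<\kappa_n$ and real $x_l$, and $W$ has no real zero. There are $n$ bound states, of energies $-\kappa_l^2$. Their real normalized eigenfunctions $b_l$ are proportional to $W^{(l)}/W$, where $W^{(l)}$ omits $u_l$, and
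\begin{equation}
U=-4\sum_l\kappa_lb_l^2. \label{trace}
\end{equation}
The solution that behaves as $e^{ikx}$ at $-\infty$ is
\begin{equation}
f_k=\frac{\Wr(u_1,\dots,u_n,e^{ikz})}{W\prod_l(ik+\kappa_l)}=e^{ikz}\frac{\tau_k}{\tau}, \label{f}
\end{equation}
where $\tau=\det(1+DC)$, $\tau_k=\det(1+\Lambda DC)$ and $C_{jl}=2\sqrt{\kappa_j\kappa_l}/(\kappa_j+\kappa_l)$. The matrices $\Lambda$ and $D$ are diagonal, with entries
\begin{equation*}
\Lambda_l=\frac{k+i\kappa_l}{k-i\kappa_l},\quad
D_l=e^{2\kappa_l(z-x_l)}\prod_{j\ne l}\frac{\kappa_j+\kappa_l}{|\kappa_j-\kappa_l|}.
\end{equation*}
Finally, $\tau$ is a constant multiple of $e^{Kz}W$, where $K=\sum_l\kappa_l$.

Given any soliton, we form the generating function familiar from finite-gap theory \cite{GD},
\begin{equation}
P(x,E)=1+\sum_j\frac{\sigma_j\rho_j(x)}{E-E_j}.
\end{equation}
Since $L_E\rho_j=4(E-E_j)\rho_j'$ and $L_E1=-4\sum_j\sigma_j\rho_j'$, we have $L_EP=0$. For large negative $E$, the squares of the two solutions of Eq.~(\ref{sch}) that decay at $+\infty$ and at $-\infty$ are unbounded at opposite ends. The bounded function $P$ is therefore a multiple of their product. Thus $P=c(E)G(x,E)$, where $G$ is the diagonal Green function of $-\partial_x^2+U$.

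As $x\to\pm\infty$, $G$ tends to $1/(2\sqrt{U(\pm\infty)-E})$. The ratio of these two limits must be rational in $E$, because $P$ is. This forces $U(+\infty)=U(-\infty)=0$, and
\begin{equation}
2\sqrt{-E}\,G(x,E)=\frac{P(x,E)}{P(-\infty,E)}\equiv S(x,E).
\end{equation}
By analytic continuation this holds for all $E$ off the spectrum, and $S$ is a real rational function of $E$.

The spectral theorem gives $G=\int d\nu_x(\lambda)/(\lambda-E)$ with a positive measure $\nu_x$. So $G$ has no nonreal pole. Moreover, when $E$ approaches a real $E_0$ vertically, $(E_0-E)G$ tends to the finite real number $\nu_x(\{E_0\})$. A pole of $S$ at $E_0\ge0$ would make this limit infinite, or imaginary and nonzero. Hence the poles of $S$ are the simple poles of $G$ at the negative eigenvalues $-\kappa_l^2$. These are finite in number, since each is an $E_j$ or a zero of $P(-\infty,E)$. Their residues, and $S\to1$ at large $E$, give
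\begin{equation}
S=1-\sum_{l=1}^n\frac{2\kappa_lb_l^2}{E+\kappa_l^2}. \label{S}
\end{equation}

By definition $S=1+U/2E+O(E^{-2})$, so Eq.~(\ref{trace}) holds. Thus $U$ decays exponentially, as the bound states do, and a scattering solution $f_k\sim e^{ikx}$ at $-\infty$ exists for each $k>0$. Now $S(x,k^2)$ lies in the kernel of $L_{k^2}$ and tends to $1$ at $-\infty$. The only such function is $|f_k|^2$. It also tends to $1$ at $+\infty$, where any reflected wave would make it oscillate. So $U$ is reflectionless and has the form (\ref{U}).

The bounded solutions in this well whose densities have limits are the multiples of $b_l$ and of $f_k$ with real $k$. Up to constant phases, the nonzero components are therefore
\begin{equation}
\psi_a=\sqrt{I_a}\,f_{k_a}\ \ (\text{dark}),\quad
\psi_j=\sqrt{\mathcal N_j}\,b_{l(j)}\ \ (\text{bright}). \label{sol}
\end{equation}
For any well (\ref{U}), Eq.~(\ref{trace}) and the computation used for $P$ show that $L_E$ annihilates the function (\ref{S}). Hence $|f_k|^2=S(x,k^2)$ always holds, including $k=0$ by continuity. The $b_l^2$ are linearly independent, since their decay rates differ. So the fields (\ref{sol}) reproduce $U$ exactly when, for every $l$,
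\begin{equation}
\sum_{j:\,l(j)=l}\sigma_j\mathcal N_j=2\kappa_l\Big(\sum_a\frac{\sigma_aI_a}{k_a^2+\kappa_l^2}-1\Big). \label{con}
\end{equation}
We have proved the completeness theorem: \emph{the solitons of Eq.~(\ref{man}) are exactly the fields (\ref{sol}) subject to Eq.~(\ref{con}).} Solutions of this form are known \cite{AA,SA,MV}; the new point is that there are no others. With no dark component and all $\sigma_j=-1$, the theorem reduces to the classification and mass identity of Ref.~\cite{GLW}.

In the repulsive case, where all $\sigma_j=1$, the bracket in Eq.~(\ref{con}) vanishes for at most one $\kappa_l$. All other levels must be occupied, so a soliton with $M$ bright components has
\begin{equation}
n\le M+1\le N. \label{nN}
\end{equation}
Conversely, every well (\ref{U}) and every $k$ are realized by $n$ repulsive components. One takes a dark component with $I=k^2+\kappa_n^2$, and one bright component for each $l<n$.

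\emph{Topological properties of vector dark solitons}---From now on we fix a dark component with $k>0$ in a well with $n\ge1$. Its density is $If_kf_{-k}$, and
\begin{equation}
F=\frac1{2i}\frac{d}{dz}\ln\frac{\tau_k}{\tau_{-k}},\qquad \tau_{-k}(z)=\overline{\tau_k(\bar z)}. \label{Ftau}
\end{equation}
Thus $F$ is meromorphic with simple poles, mirror points carry opposite fluxes, and $\Omega=\pi(\ord\tau_k-\ord\tau_{-k})$, where $\ord$ is the order of vanishing.

Along the real axis, $\tau_k/\tau$ runs from $1$ to $\prod_l\Lambda_l$ without vanishing. It tends uniformly to $1$ as $k\to\infty$, which fixes the branch of its argument. So $\Delta\phi$ is the familiar transmission phase of the well,
\begin{equation}
\Delta\phi=2\sum_{l=1}^n\arctan(\kappa_l/k)\in(0,n\pi). \label{jump}
\end{equation}
This proves the bound conjectured in Ref.~\cite{MV} for all solitons, with $n$ the number of bound states. By Eq.~(\ref{nN}), \emph{the supremum of the phase jump in a repulsive $N$-component system is exactly $N\pi$.}

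The bound fails if $n$ is read as the number of valleys. Take the P\"oschl-Teller well $U=-n(n+1)s$, with $s=\sech^2x$ and $\kappa_l=l$. Substitution into Eq.~(\ref{L}) gives $|f_k|^2=\sum_{j=0}^n(-1)^jc_js^j$, where $c_0=1$ and
\begin{equation*}
\frac{c_{j+1}}{c_j}=\frac{(2j+1)[n(n+1)-j(j+1)]}{2(j+1)[k^2+(j+1)^2]}.
\end{equation*}
For $k=2n$ and $j\ge1$, this implies $(j+1)c_{j+1}\le\frac34jc_j$. The derivative with respect to $s$ is then an alternating sum with decreasing terms, and it is negative on $[0,1]$. The density has one minimum, yet $\arctan t\ge\pi t/4$ on $[0,1]$ gives $\Delta\phi\ge\pi(n+1)/8$. Thus, with enough components, \emph{a single-valley soliton can have an arbitrarily large phase jump.}

To find the fluxes we need the behavior of Wronskians near a complex point $\zeta$. This is known from the theory of Darboux transformations \cite{DG}, and we include the short argument. Let $u_1,u_2,\dots$ be any nonzero solutions of $u_l''=\kappa_l^2u_l$ with distinct $\kappa_l^2$, and let $W_r=\Wr(u_1,\dots,u_r)$, $W_0=1$. By Crum's theorem \cite{Crum}, $W_{r+1}/W_r$ solves Eq.~(\ref{sch}) in the well $-2(\ln W_r)''$.

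Suppose that $\ord W_r=m(m+1)/2$ at $\zeta$, with an integer $m\ge0$. That well is then $m(m+1)/\xi^2+O(1)$, where $\xi=z-\zeta$. A nonzero meromorphic solution has order $-m$ or $m+1$. Two independent solutions cannot both have order $m+1$, because their Wronskian is a nonzero constant. It follows that
\begin{equation}
\ord W_{r+1}=\tfrac12m(m-1)\ \text{ or }\ \tfrac12(m+1)(m+2). \label{step}
\end{equation}
So each step raises or lowers $m$ by one, except that $m=0$ may stay at zero. By induction, $\ord W=m(m+1)/2$ with $0\le m\le n$. We call $m$ the weight of $\zeta$.

Two special cases will be used. First, \emph{$m=n$ if and only if all $u_l$ vanish at $\zeta$.} Indeed, $m=n$ requires the first step to go up, for every ordering of the $u_l$. Conversely, if all $u_l$ vanish they are odd in $\xi$. Their span then has a basis with orders at least $1,3,\dots,2n-1$, which gives $\ord W\ge n(n+1)/2$.

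Second, \emph{for $n=3$, $m=2$ if and only if the three values $u_l'/u_l$ at $\zeta$ are finite and equal.} The only path to $m=2$ is $0\to0\to1\to2$. It must be followed for every ordering, which gives the condition. Conversely, if the common value is $t$, then $u_l\propto1+t\xi+\kappa_l^2(\xi^2/2+t\xi^3/6)+O(\xi^4)$. The span has a basis with orders $0$, $2$ and at least $4$. Hence $m\ge2$, and $m=3$ is excluded by the first case.

We now apply Eq.~(\ref{step}) to the independent solutions $f_{\pm k}$. At a point of weight $m$, either both $\tau_{\pm k}$ have order $m(m-1)/2$ and there is no flux, or exactly one has order $(m+1)(m+2)/2$. In the second case the density has a simple zero, and the flux is $\pm(2m+1)\pi$.

The numerator in Eq.~(\ref{f}) equals $(-1)^ne^{ikz}\Wr(\tilde u_1,\dots,\tilde u_n)$, with $\tilde u_l=u_l'-iku_l$. So $\ord\tau_k\le n(n+1)/2$, and a flux requires $m\le n-1$. If all $\tilde u_l$ vanish at $\zeta$, then $\ord\tau_k=n(n+1)/2$, and Eq.~(\ref{step}) with $m\le n$ forces $m=n-1$. This can be arranged at $\zeta=iy$ for any $y>0$ and $k>0$. Set all $x_l=0$ and define $\kappa_l$ by
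\begin{equation}
\kappa_ly+\arctan(\kappa_l/k)=l\pi/2.
\end{equation}
The left side increases from $0$ to $\infty$ with $\kappa_l$, so the $\kappa_l$ exist and are correctly ordered. They satisfy $\kappa_l\tan\kappa_ly=k$ for odd $l$ and $-\kappa_l\cot\kappa_ly=k$ for even $l$, which is $\tilde u_l(iy)=0$.

We arrive at the flux rule: \emph{every flux has the form}
\begin{equation}
\Omega=\pm(2m+1)\pi,\qquad 0\le m\le n-1, \label{flux}
\end{equation}
\emph{and $(2n-1)\pi$ is attained for every $n$. In a repulsive $N$-component system the largest flux is exactly $(2N-1)\pi$.} For example, the two-component soliton with $(\kappa_1,\kappa_2)=(1,3)$, $x_1=x_2=0$ and $k^2=2\sqrt3-3$ has a flux $3\pi$ at $z=i\arctan k$. In contrast to Ref.~\cite{QYZ}, these high charges need only a cubic nonlinearity, and they sit at simple zeros of the density.

For the global pattern we use P\'olya's theorem \cite{Langer}. It concerns a finite sum of real-exponent exponentials $e^{\lambda z}$, with nonzero complex coefficients, whose extreme exponents differ by $d$. Its zeros lie in a vertical strip, and any horizontal strip of height $L$ contains $dL/2\pi+O(1)$ of them, counted with multiplicity. For $\tau$ and $\tau_{\pm k}$ we have $d=2K$.

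The zeros of $\tau_k$ can thus be labeled $w_r=i\pi r/K+O(1)$, $r\in\mathbb Z$. By Hadamard factorization, $2iF$ differs by a constant from $\sum_r[(z-w_r)^{-1}-(z-\bar w_{-r})^{-1}]$. For large real $z=x$ the terms are $O(1/(x^2+r^2))$. Both this sum and $F$ tend to zero, so the constant vanishes. Therefore
\begin{equation}
F(z)=\lim_{Y\to\infty}\sum_{|\operatorname{Im}z_s|<Y}\frac{\Omega_s}{2\pi i\,(z-z_s)}, \label{ML}
\end{equation}
where $z_s$ are the flux points. This establishes the point-flux expansion of Ref.~\cite{ZQL} without assuming periodicity.

Suppose that the flux pattern has a period $T$ along $y$. Then so does $F$ by Eq.~(\ref{ML}), and so does $U$ by Eqs.~(\ref{F}) and (\ref{first}). Hence $b_l(z+iT)$ is a decaying solution of the same equation as $b_l(z)$, and is a multiple of it. The multiplier is $e^{i\kappa_lT}$ from the left tail and $e^{-i\kappa_lT}$ from the right tail, so $\kappa_lT\in\pi\mathbb Z$. Conversely, this condition makes $D$ periodic. Thus \emph{the fluxes are periodic if and only if $\kappa_l=p_l\omega$ for integers $p_l$. With $\gcd(p_1,\dots,p_n)=1$, the least period of the fluxes and of $U$ is $T=\pi/\omega$.} For $n\ge2$, almost every soliton is aperiodic.

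A count survives in the aperiodic case. Let $Q(L)$ be the sum of $|\Omega_s|$ over a horizontal strip of height $L$. The alternatives found above give, at every point,
\begin{equation*}
|\Omega|/\pi=\ord\tau_k+\ord\tau_{-k}-2\ord\tau+2m.
\end{equation*}
Summing over the strip and using P\'olya's theorem, we get
\begin{equation}
Q(L)=2\pi\sum m+O(1). \label{Q}
\end{equation}
On the one hand, $\sum m\le\sum m(m+1)/2=KL/\pi+O(1)$, with equality if all zeros of $W$ are simple. On the other hand, $b_n\propto W_{n-1}/W$ has $\kappa_nL/\pi+O(1)$ more poles than zeros, and its poles have order $m$. Hence $\sum m\ge\kappa_nL/\pi+O(1)$.

The zeros of $W$ are simple for almost all $(x_1,\dots,x_n)$. This is clear for $W_1$. If it holds for $W_r$, then $W_{r+1}$ has a multiple zero only where $W_{r+1}/W_r$ has order two at a zero of $W_r$. This quotient is a combination of two fixed independent solutions, with coefficients $e^{\pm\kappa_{r+1}x_{r+1}}$. So each of the countably many zeros of $W_r$ excludes at most one real $x_{r+1}$, and Fubini's theorem completes the induction.

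Integrating Eq.~(\ref{trace}) shows that $2K$ equals $\mathcal D=\sum_j\sigma_j\int(I_j-\rho_j)dx$. For repulsive interactions, $\mathcal D$ is the number of particles missing from the background. We obtain the sum rule
\begin{equation}
2\kappa_nL+O(1)\le Q(L)\le\mathcal DL+O(1). \label{sum}
\end{equation}
\emph{For every spectrum and almost all $x_l$, the unsigned flux per unit height is exactly $\mathcal D$.}

\emph{Topological classification of the dark solitons}---For a periodic pattern we define $g=Q(T)/\pi$, using a half-open strip. This is the index of Ref.~\cite{ZQL} whenever all fluxes are $\pm\pi$, and we keep the normalization $\chi=-2g$ used there. Applying the counts above to many periods removes the $O(1)$ terms. With sums over the zeros of $W$ in one period, we obtain the index formula
\begin{equation}
g=2\sum m,\qquad \sum\tfrac12m(m+1)=\sum_lp_l, \label{g}
\end{equation}
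and the bounds
\begin{equation}
2n\le2p_n\le g\le2\sum_lp_l. \label{gb}
\end{equation}
So $g$ depends only on the well. It is the same for all speeds and all moving dark components, and each value of $g$ allows only finitely many ratios $p_1:\dots:p_n$. Equation (\ref{jump}) gives $\Delta\phi<\pi g/2$.

The upper bound in Eq.~(\ref{gb}) is attained for almost all $x_l$. To examine smaller values we scale $\omega$ to $1$, and call a well symmetric if all $x_l$ coincide. A point $\zeta=x+iy$ has weight $n$ exactly when $x_l=x$ and $p_ly\equiv l\pi/2\pmod\pi$ for all $l$. Since the $p_l$ are coprime, this forces $y\equiv\pi/2\pmod\pi$. Hence \emph{a point of weight $n$ exists exactly when the well is symmetric and $p_l\equiv l\pmod2$, and there is then one per period.} We call this the parity rule. Together with Eq.~(\ref{g}), it shows that $g=2n$ holds exactly for the symmetric well with $p_l=l$, which is the P\"oschl-Teller well.

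\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
$g$ & $\chi$ & All wells $(p_1,\dots,p_n)$\\ \hline
2 & $-4$ & $(1)$\\ \hline
4 & $-8$ & $(1,2)_s$\\ \hline
6 & $-12$ & $(1,2)_a$, $(1,2,3)_s$\\ \hline
8 & $-16$ & $(1,3)$, $(1,4)_s$, $(1,2,3,4)_s$\\ \hline
10 & $-20$ & $(1,4)_a$, $(2,3)$, $(1,2,3)_c$,\\
 & & $(1,2,5)_s$, $(1,2,3,4,5)_s$\\ \hline
\end{tabular}
\caption{The moving dark solitons of Eq.~(\ref{man}) with $g\le10$, for any $N$. The subscript $s$ means symmetric, $a$ means not symmetric, and $c$ denotes the family (\ref{curve}). Without a subscript the $x_l$ are arbitrary. The fields are given by Eqs.~(\ref{sol}) and (\ref{con}).}
\label{tab}
\end{table}

We can now find all solitons with $g\le10$; the result is Table~\ref{tab}. By Eqs.~(\ref{g}) and (\ref{gb}), we need $\sum m\le5$ and $n\le p_n\le5$. For $n=1$ we have $g=2$. For $n=2$, the parity rule gives $g=2(p_1+p_2-1)$ if the well is symmetric with $p_1$ odd and $p_2$ even, and $g=2(p_1+p_2)$ otherwise. In particular, every positive even $g$ already occurs with two components.

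For $n=4$ we have $\sum p_l\ge10$, whereas weights of at most three give at most $9$ in Eq.~(\ref{g}). A point of weight four is needed, and the parity rule leaves only $(1,2,3,4)_s$. For $n=5$ we have $g=2n$, which is the P\"oschl-Teller case.

For $n=3$, suppose first that there is a point of weight three. The other weights add up to at most two, so $\sum p_l\le9$. The parity rule leaves $(1,2,3)_s$ and $(1,2,5)_s$, with $g=6$ and $g=10$. If there is no such point, $\sum p_l\ge6$ allows only the weight patterns $\{2,2\}$, $\{2,2,1\}$ and $\{2,1,1,1\}$.

The first two patterns are excluded by the locus equations, as in the study of two- and three-line configurations in Ref.~\cite{CFV}. These equations state that, at a point of weight $m$ of a well (\ref{U}), the Laurent coefficients of $\xi,\xi^3,\dots,\xi^{2m-1}$ in $U$ vanish \cite{DG}. Here $U=\sum_qm_q(m_q+1)/\sinh^2(z-\zeta_q)$. At a point $\zeta$ of weight two they read
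\begin{equation*}
\sum_{\zeta_q\ne\zeta}m_q(m_q+1)\,t_q^{\,r}(t_q^2-1)=0,\qquad r=1,3,
\end{equation*}
where the numbers $t_q=\coth(\zeta-\zeta_q)$ are distinct and differ from $\pm1$. For $\{2,2\}$ we get $t_q=0$. Then $U$ has period $\pi/2$ along $y$, which contradicts $T=\pi$. For $\{2,2,1\}$ the two $t_q$ must be nonzero and opposite. Their weights must then be equal, which they are not.

The pattern $\{2,1,1,1\}$ requires $(p_l)=(1,2,3)$. Its point of weight two is nonreal and is its own mirror image modulo $i\pi$, so it lies at $x_0+i\pi/2$. There $u_l'/u_l=l\coth l(x_0-x_l)$. These three values are finite and equal exactly when
\begin{equation}
\tanh l(x_l-x_0)=l\epsilon,\quad l=1,2,3,\quad 0<|\epsilon|<\tfrac13. \label{curve}
\end{equation}
Conversely, every well (\ref{curve}) has a point of weight two, and so has this pattern. This completes the table.

The table identifies the double-valley soliton with $g=4$ in Ref.~\cite{ZQL} as $(1,2)_s$. It also shows that $\chi$ is fragile. An arbitrarily small displacement of the $x_l$ changes the index of $(1,2,3)_s$ from $g=6$ to $10$ or $12$, although the phase jump stays the same. An arbitrarily small change of the $\kappa_l$ removes the period altogether.

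A stable integer is found near the real axis. Put
\begin{equation}
h_l=\frac{\arctan(k/\kappa_l)}{\kappa_l},\qquad H=\frac{\pi}{4\kappa_n},
\end{equation}
so that $h_n\le\dots\le h_1$, and call the soliton slow if $h_1<H$. We have $\Lambda_lD_l=-|D_l|e^{i\beta_l}$ with $\beta_l=2\kappa_l(y-h_l)$. If $\tau_k(z)=0$, there is a vector $a\ne0$ with $Ca=-(\Lambda D)^{-1}a$, and therefore
\begin{equation}
a^\dagger Ca=\sum_l|a_l|^2|D_l|^{-1}e^{-i\beta_l}.
\end{equation}
The left side is real, so the $\sin\beta_l$ cannot be all positive or all negative. For a slow soliton and $|y|\le H$ we have $|\beta_l|<\pi$. Every zero of $\tau_k$ in this strip thus lies in $h_n\le y\le h_1$, and the zeros of $\tau_{-k}$ lie in the mirror band. The same argument with phases $2\kappa_ly$ shows that $\tau$ has no zero in the strip. All fluxes there are therefore $\pm\pi$.

To count them, we lower $k$ to zero in the fixed well. The inequality $h_1<H$ persists, so no zero of $\tau_k$ reaches $|y|=H$. None escapes to $x=\pm\infty$, because the moduli of the coefficients of $\tau_k$ do not depend on $k$. The number of zeros in the strip is thus constant. At $k=0$ they are the real zeros of $f_0$, which are simple and number $n$ by Sturm's oscillation theorem.

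This proves the circulation theorem: \emph{for every slow soliton, the strip $0<y<H$ contains exactly $n$ fluxes, each equal to $+\pi$.} Around the boundary of that strip,
\begin{equation}
\oint\mathbf A\cdot d\mathbf r=n\pi.
\end{equation}
The integer $n$ is defined for periodic and aperiodic patterns alike. It does not change under any continuous variation of $k$, $\kappa_l$ and $x_l$ within the slow regime.

\emph{Conclusion}---We have determined all solitons of the $N$-component Manakov system and the topological vector potentials of their moving dark components. The fluxes are odd multiples of $\pi$, they are generically aperiodic for $n\ge2$, and their generic density is set by the number of missing particles. When a period exists, the index is given by Eq.~(\ref{g}), and Table~\ref{tab} is complete for $g\le10$. The number of bound states bounds both the phase jump and the size of each flux, and for slow solitons it appears as a quantized circulation. Beating solitons, unequal coupling constants and derivative nonlinearities lie outside our proofs. The $3\pi$ flux needs only two repulsive components, so it can be sought in binary condensates close to the Manakov limit.

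\begin{thebibliography}{99}
\bibitem{Kivshar} Y.S. Kivshar and B. Luther-Davies, Dark optical solitons: physics and applications, Phys. Rep. \textbf{298}, 81 (1998).
\bibitem{BEC} D.J. Frantzeskakis, Dark solitons in atomic Bose-Einstein condensates: from theory to experiments, J. Phys. A \textbf{43}, 213001 (2010).
\bibitem{Satu} W. Kr\'olikowski, N. Akhmediev, and B. Luther-Davies, Darker-than-black solitons: Dark solitons with total phase shift greater than $\pi$, Phys. Rev. E \textbf{48}, 3980 (1993).
\bibitem{ZQL} L.-C. Zhao, Y.-H. Qin, and J. Liu, Classification of Dark Solitons via Topological Vector Potentials, arXiv:2006.10234 (2020).
\bibitem{RW} L.-C. Zhao \emph{et al.}, Dirac Monopoles in Rogue Waves, arXiv:2102.10914 (2021).
\bibitem{Hirota} Y.-H. Qin \emph{et al.}, Phase Characters of Optical Dark Solitons with the Third-order Dispersion and Delayed Nonlinear Response, arXiv:2205.11011 (2022).
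\bibitem{YQ} J.-P. Yang and Y.-H. Qin, Multihump-Multivalley Soliton Families on a Plane Wave Background in Birefringent Optical Fibers, arXiv:2607.13773 (2026).
\bibitem{MV} Y.-H. Qin, L.-C. Zhao, Z.-Q. Yang, and L. Ling, Multivalley dark solitons in multicomponent Bose-Einstein condensates with repulsive interactions, arXiv:2102.10507 (2021).
\bibitem{QYZ} Y.-H. Qin, J.-P. Yang, and L.-C. Zhao, Dirac monopole potentials with high charges underlying nonlinear waves, arXiv:2604.26431 (2026).
\bibitem{AA} N. Akhmediev and A. Ankiewicz, Partially Coherent Solitons on a Finite Background, Phys. Rev. Lett. \textbf{82}, 2661 (1999).
\bibitem{SA} A.A. Sukhorukov and N.N. Akhmediev, Multisoliton complexes on a background, Phys. Rev. E \textbf{61}, 5893 (2000); A.A. Sukhorukov, A. Ankiewicz, and N.N. Akhmediev, Multisoliton complexes in a sea of radiation modes, arXiv:nlin/0103006 (2001).
\bibitem{GLW} Y. Guo, Y. Luo, and J. Wei, Complete Classification and Nondegeneracy of $N$-Component Cubic Nonlinear Schr\"odinger System in $\mathbb R$, arXiv:2606.16544 (2026); see also B. Chen, Y. Guo, Y. Luo, and J. Wei, arXiv:2610.17941 (2026).
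\bibitem{Taka} D.A. Takahashi, Exhaustive derivation of static self-consistent multi-soliton solutions in the matrix Bogoliubov-de Gennes systems, arXiv:1512.07764 (2015).
\bibitem{Hille} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain} (Wiley, New York, 1976).
\bibitem{CQ} Y.S. Kivshar, V.V. Afanasjev, and A.W. Snyder, Dark-like bright solitons, Opt. Commun. \textbf{126}, 348 (1996).
\bibitem{KM} I. Kay and H.E. Moses, Reflectionless transmission through dielectrics and scattering potentials, J. Appl. Phys. \textbf{27}, 1503 (1956).
\bibitem{Crum} M.M. Crum, Associated Sturm-Liouville systems, Quart. J. Math. \textbf{6}, 121 (1955).
\bibitem{GGKM} C.S. Gardner, J.M. Greene, M.D. Kruskal, and R.M. Miura, Korteweg-de Vries equation and generalizations. VI, Commun. Pure Appl. Math. \textbf{27}, 97 (1974).
\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, Commun. Pure Appl. Math. \textbf{32}, 121 (1979).
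\bibitem{GD} I.M. Gel'fand and L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, Russ. Math. Surv. \textbf{30}(5), 77 (1975); J. Moser, \emph{Integrable Hamiltonian Systems and Spectral Theory} (Lezioni Fermiane, Pisa, 1981).
\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum, Differential equations in the spectral parameter, Commun. Math. Phys. \textbf{103}, 177 (1986).
\bibitem{Langer} R.E. Langer, On the zeros of exponential sums and integrals, Bull. Amer. Math. Soc. \textbf{37}, 213 (1931).
\bibitem{CFV} O.A. Chalykh, M.V. Feigin, and A.P. Veselov, Multidimensional Baker-Akhiezer functions and Huygens' principle, Commun. Math. Phys. \textbf{206}, 533 (1999).
\end{thebibliography}
\end{document}
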